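\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[plainpages=false]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\Sn}{\mathbb{S}^n}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[The Christoffel problem]{A short existence proof for the Christoffel problem in $\mathbb{H}^{n+1}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Li Chen's existence theorem for the Christoffel problem in hyperbolic space, under the original hypotheses. Uniform $h$-convexity follows from the second derivative test at one point. Existence follows from Schauder's fixed point theorem, after shrinking the hypersurface to a point, where the rescaled equation is linear. The proof needs no constant rank theorem, Minkowski formula, classification of solutions or degree theory.
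\end{abstract}

\maketitle

\section{Introduction}

The Christoffel problem asks for a convex hypersurface whose curvature radii have a prescribed sum. Its hyperbolic version is due to Espinar-G\'alvez-Mira \cite{EGM}. For a positive function $f$ on $\Sn$, it amounts to finding a positive solution of
\begin{equation}\label{MA}
\Delta\varphi-\frac n2\frac{|D\varphi|^2}{\varphi}+\frac n2\Big(\varphi-\frac1\varphi\Big)=\varphi^{-1}f,
\end{equation}
where $D$ and $\Delta$ belong to the round metric $\sigma$. The left side is the trace of
\[
U[\varphi]=D^2\varphi-\frac{|D\varphi|^2}{2\varphi}I+\frac12\Big(\varphi-\frac1\varphi\Big)I .
\]
We call $\varphi$ \emph{$h$-convex} if $U[\varphi]\ge0$ on $\Sn$, and \emph{uniformly $h$-convex} if $U[\varphi]>0$ on $\Sn$. In the latter case $\log\varphi$ is the horospherical support function of a closed hypersurface in $\mathbb H^{n+1}$ with principal curvatures $\kappa_i>1$, and the radii $1/(\kappa_i-1)$ are the eigenvalues of $\varphi U[\varphi]$; see \cite{ACW}.

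The purpose of this note is to reprove the following theorem of Chen \cite[Theorem 1.1]{Chen}.

\begin{theorem}\label{Main}
Let $f$ be a smooth positive function on $\Sn$ such that

(1) $f(x)=f(-x)$ for all $x\in\Sn$;

(2) everywhere on $\Sn$,
\[
D^2(f^{-1})-|Df^{-1}|I+\frac{f^{-1}}{\frac8n\max f+2}\,I\ge0 .
\]
Then \eqref{MA} has a smooth, even, uniformly $h$-convex solution.
\end{theorem}

Chen's proof has two main parts. The first is a full rank theorem, obtained from a deformation lemma of Guan-Ma type \cite{GM}, the strong maximum principle and a Minkowski formula. The second is a degree computation, which rests on the classification of solutions for constant $f$. Hu-Li-Xu \cite{HLX} and Luo-Wei \cite{LW} treat more general equations, again by a full rank theorem and degree theory. In \cite{LW} the deformation lemma is replaced by a viscosity inequality for the least eigenvalue, following \cite{BIS}. Recently Liu-Xu-Zhou \cite{LXZ} proved a general constant rank theorem for $U[\varphi]$, using the fact that $\varphi^{-1}U[\varphi]$ is a Codazzi tensor for the metric $g=\varphi^{-2}\sigma$. We use this fact too.

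Two observations shorten the proof. First, Condition (2) makes the tensor $\nabla_g^2(f^{-1})+f^{-1}g$ \emph{strictly} positive. This is a strict form of Guan-Ma's condition, read in the metric $g$. A null vector of $U[\varphi]$ then gives a contradiction at the point where it occurs, so nothing has to be propagated to other points. Second, Condition (2) persists when a positive constant is added to $f^{-1}$. Letting this constant tend to infinity and rescaling, we reach the linear equation $\Delta\psi+n\psi=1$, whose only even solution is $1/n$. The only analytic results we quote are linear Schauder theory and Schauder's fixed point theorem.

As in \cite{EGM,Chen,LW}, there is a consequence for the Nirenberg-Kazdan-Warner problem. It is obtained by summing the curvatures in Lemma \ref{Cod}, which gives a normalization different from the one printed in \cite{Chen}.

\begin{corollary}
If $n\ge2$ and $f$ is as in Theorem \ref{Main}, then $(n-1)(2f+n)$ is the scalar curvature of a metric conformal to $\sigma$.
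\end{corollary}

Sect.~2 records the identities we need. The a priori estimates are proved in Sect.~3, the full rank theorem in Sect.~4, and Theorem \ref{Main} in Sect.~5.

\section{Preliminaries}

For a positive function $\varphi\in C^2(\Sn)$, write $U=U[\varphi]$, $u=\log\varphi$ and
\begin{equation}\label{q}
q=\frac{|D\varphi|^2+\varphi^2+1}{2\varphi}=1+\frac{|D\varphi|^2+(\varphi-1)^2}{2\varphi}.
\end{equation}
Then
\begin{equation}\label{Uq}
U=D^2\varphi+(\varphi-q)I,\qquad Dq=U\,Du,
\end{equation}
where the second identity comes from differentiating $2\varphi q=|D\varphi|^2+\varphi^2+1$.

Let $\varphi$ be smooth and $g=\varphi^{-2}\sigma$. By the formulas for a conformal change of metric \cite[Theorem 1.159]{Besse}, the connection and the sectional curvatures of $g$ are
\begin{gather}
\nabla_XY=D_XY-du(X)Y-du(Y)X+\langle X,Y\rangle Du,\label{conn}\\
K_{ij}=\varphi^2+\varphi(\varphi_{ii}+\varphi_{jj})-|D\varphi|^2\qquad(i\neq j).\label{curv}
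\end{gather}
In this section indices refer to a $\sigma$-orthonormal frame, and subscripts on functions denote $D$-derivatives.

The next lemma is \cite[Lemma 2.1]{LXZ}. For $n\ge3$ it reflects the fact, going back to \cite{EGM}, that $\varphi^{-1}U+\frac12g$ is the Schouten tensor of $g$. We include the proof.

\begin{lemma}\label{Cod}
Let $B$ be the bilinear form $\varphi^{-1}U$. Then $\nabla B$ is totally symmetric. In a frame diagonalizing $U$, the eigenvalues of $B$ with respect to $g$ are $b_i=\varphi U_{ii}$, and $K_{ij}=1+b_i+b_j$ for $i\ne j$.
\end{lemma}

\begin{proof}
By \eqref{conn} and \eqref{Uq},
\begin{align*}
\varphi\nabla_kB_{ij}={}&D_k(\varphi_{ij}+\varphi\delta_{ij})+(u_kU_{ij}+u_iU_{jk}+u_jU_{ki})\\
&-(q_k\delta_{ij}+q_i\delta_{jk}+q_j\delta_{ki}).
\end{align*}
All three terms are totally symmetric, the first by the Ricci identity on $\Sn$. Since the vectors of the frame have $g$-length $\varphi^{-1}$, we have $b_i=\varphi U_{ii}=\varphi\varphi_{ii}+\frac12(\varphi^2-|D\varphi|^2-1)$. Now compare with \eqref{curv}.
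\end{proof}

In this notation, equation \eqref{MA} reads $\tr_gB=f$.

\section{The a priori estimates}

All the estimates come from one inequality. It is a form of the estimates of Li-Xu \cite[Lemmas 7.2 and 7.3]{LX}, and its geometric source is that an $h$-convex hypersurface lies in each of its supporting horo-balls. We prove it directly.

\begin{lemma}\label{key}
If $\varphi\in C^2(\Sn)$ is even and $h$-convex, and $\varphi\ge1$, then $\max q\le\min\varphi$.
\end{lemma}

\begin{proof}
For $\lambda>1$ we have $U[\lambda\varphi]=\lambda U+\frac{\lambda-\lambda^{-1}}{2\varphi}I>0$. By approximation we may therefore assume $U>0$. Fix $y\in\Sn$ and put $c(x)=\langle x,y\rangle$, so that $D^2c=-cI$ and $|Dc|^2=1-c^2$. Consider
\[
\ell_y=(1-c)q+c\varphi+\langle D\varphi,Dc\rangle .
\]
By \eqref{Uq}, $D\ell_y=U\big((1-c)Du+Dc\big)$.

Let $x$ be a maximum point of $\ell_y$. If $x=y$, the maximum is $\varphi(y)$. Otherwise, at $x$ we have $c\neq1$ and $Dc=-(1-c)Du$, hence $(1-c)|Du|^2=1+c$. Substituting, we get
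\[
\ell_y(x)=\Big(\varphi+\frac{1-c}{2\varphi}\Big)+c\varphi-(1+c)\varphi=\frac{1-c}{2\varphi}\le1\le\varphi(y).
\]
In both cases $\ell_y\le\varphi(y)$ on $\Sn$. Therefore $2q=\ell_y+\ell_{-y}\le\varphi(y)+\varphi(-y)=2\varphi(y)$.
\end{proof}

\begin{lemma}\label{est}
Let $f>0$, and let $\varphi\ge1$ be a smooth, even, $h$-convex solution of \eqref{MA}. Then
\begin{equation}\label{C1}
|D\varphi|<\varphi,\qquad 1<\varphi^2<\frac8n\max f+2,
\end{equation}
and, with a constant $C_n>0$ depending only on $n$,
\begin{equation}\label{C2}
\|\varphi-1\|_{C^2}\le C_n\max f .
\end{equation}
\end{lemma}

\begin{proof}
Let $m=\min\varphi=\varphi(x_0)$. Evaluating \eqref{MA} at $x_0$ gives $m^2\le1+\frac2n\max f$. By Lemma \ref{key} we have $q\le m\le\varphi$. Hence $|D\varphi|^2+1\le\varphi^2$ and
\[
\varphi+\varphi^{-1}\le2q\le2m .
\]
Squaring gives $\varphi^2<4m^2-2\le\frac8n\max f+2$. If $m=1$, the same inequality forces $\varphi\equiv1$, which does not solve \eqref{MA}. This proves \eqref{C1}.

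Since $1\le q\le\varphi$ and $0\le U\le(\tr U)I\le(\max f)I$, \eqref{Uq} yields
\[
-(\varphi-1)I\le D^2\varphi\le(\max f)I .
\]
Integrating the upper bound along geodesics from $x_0$, we find $\varphi-1\le m-1+\frac{\pi^2}2\max f\le6\max f$. So the eigenvalues of $D^2\varphi$ are at most $6\max f$ in absolute value. As $D\varphi(x_0)=0$, also $|D\varphi|\le6\pi\max f$.
\end{proof}

\section{Full rank theorem}

We extend a null vector to a vector field with a well-chosen first derivative. This device is familiar from Andrews' tensor maximum principle \cite[Theorem 3.2]{And}.

\begin{theorem}\label{FRT}
Let $f$ be as in Theorem \ref{Main}. Then every smooth, even, $h$-convex solution $\varphi\ge1$ of \eqref{MA} is uniformly $h$-convex.
\end{theorem}

\begin{proof}
Put $w=f^{-1}$, and let $e$ be a $\sigma$-unit vector. By \eqref{conn},
\[
(\nabla^2w+wg)(e,e)=D^2w(e,e)+\langle 2du(e)e-Du,Dw\rangle+\varphi^{-2}w .
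\]
By \eqref{C1}, we have $|2du(e)e-Du|=|Du|<1$ and $\varphi^{-2}>(\frac8n\max f+2)^{-1}$. So Condition (2) gives the strict inequality
\begin{equation}\label{strict}
\nabla^2w+wg>0 .
\end{equation}

For the rest of the proof, all derivatives and frames refer to $g$. Suppose that $B\ge0$ is degenerate at a point $p$. Choose normal coordinates $x^1,\dots,x^n$ centered at $p$ in which $B(p)$ is diagonal and $b_1=0$. The symmetry of $\nabla B$ and the Ricci identity give, at $p$ and for $j\neq1$,
\[
\nabla_j\nabla_jB_{11}=\nabla_j\nabla_1B_{1j}=\nabla_1\nabla_1B_{jj}+K_{1j}(b_1-b_j).
\]
Here $K_{1j}=1+b_j\ge1$ by Lemma \ref{Cod}. Since $\tr_gB=f$, we have at $p$
\[
\sum_j\nabla_j\nabla_jB_{11}\le f_{11}-f,\qquad
\sum_j\nabla_jB_{1j}=\sum_j\nabla_1B_{jj}=f_1 .
\]

For $\tau\in\mathbb R$ let $V=\partial_1+\tau\sum_jx^j\partial_j$, so that $\nabla_jV=\tau\partial_j$ at $p$. The function $B(V,V)$ is nonnegative and vanishes at $p$. Second derivatives of $V$ do not contribute to its Laplacian at $p$, because $B(V,\cdot)=0$ there. Hence, at $p$,
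\begin{align*}
0\le\Delta_g\big(B(V,V)\big)
&=\sum_j\big(\nabla_j\nabla_jB_{11}+4\tau\nabla_jB_{1j}+2\tau^2B_{jj}\big)\\
&\le f_{11}-f+4\tau f_1+2\tau^2f .
\end{align*}
Taking $\tau=-f_1(p)/f(p)$, we obtain
\[
0\le f_{11}-\frac{2f_1^2}{f}-f=-f^2(w_{11}+w),
\]
which contradicts \eqref{strict}.
\end{proof}

\section{The proof of the main theorem}

\emph{Step 1: shrinking to a point.} For $0<t\le1$ define $f_t$ by
\[
f_t^{-1}=f^{-1}+\frac{1-t}{t}.
\]
Then $f_1=f$. Each $f_t$ satisfies Conditions (1) and (2), because $f_t\le f$ and $f_t^{-1}$ has the same derivatives as $f^{-1}$. Moreover,
\begin{equation}\label{ft}
\frac{f_t}{t}=\frac1{1-t+tf^{-1}}\le M:=\max\{1,\max f\}.
\end{equation}

Let $E$ be the Banach space of even $C^2$ functions on $\Sn$. For $t\in[0,1]$ and $\psi\in E$ with $\psi\ge0$, put
\[
P_t[\psi]=\frac{t(|D\psi|^2+\psi^2)}{2(1+t\psi)},\qquad
U_t[\psi]=D^2\psi+\big(\psi-P_t[\psi]\big)I .
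\]
By \eqref{q} and \eqref{Uq}, $U[1+t\psi]=tU_t[\psi]$.

The kernel of $\Delta+n$ consists of the linear functions, which are odd. By the Fredholm alternative and Schauder theory \cite[Chapter 6]{GT}, $\Delta+n$ is thus an isomorphism from the even $C^{2,1/2}$ functions onto the even $C^{0,1/2}$ functions. For $t$ and $\psi$ as above, define
\[
T(t,\psi)=(\Delta+n)^{-1}\Big(nP_t[\psi]+\frac1{(1+t\psi)(1-t+tf^{-1})}\Big).
\]
The argument of $(\Delta+n)^{-1}$ is continuous in $(t,\psi)$ with values in $C^1$, and is bounded in $C^1$ on bounded sets. So $T$ is continuous and maps bounded sets to relatively compact subsets of $E$. At $t=0$ it is constant:
\[
T(0,\psi)=1/n .
\]
For $t>0$, the equation $\psi=T(t,\psi)$ says exactly that $\varphi=1+t\psi$ solves \eqref{MA} with $f_t$ in place of $f$. Such a $\psi$ is smooth, by repeated use of Schauder regularity.

\emph{Step 2: no solution lies on the boundary.} Consider the relatively open subset
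\[
\mathcal O=\big\{(t,\psi):\ \psi>0,\ \ U_t[\psi]>0,\ \ \|\psi\|_{C^2}<C_nM+1\big\}
\]
of $[0,1]\times E$. It contains $(0,1/n)$. We claim that the closed set
\[
\Sigma=\big\{(t,\psi)\in\overline{\mathcal O}:\ \psi=T(t,\psi)\big\}
\]
is contained in $\mathcal O$. Let $(t,\psi)\in\Sigma$. If $t=0$, then $\psi=1/n$ and the claim holds. If $t>0$, then $\varphi=1+t\psi\ge1$ is a smooth, even, $h$-convex solution for $f_t$. Hence $\psi>0$ by \eqref{C1}, $\|\psi\|_{C^2}\le C_nM$ by \eqref{C2} and \eqref{ft}, and $U_t[\psi]>0$ by Theorem \ref{FRT}. This proves the claim.

\emph{Step 3: a fixed point.} We finish with the standard cut-off proof of the Leray-Schauder principle (see \cite{GD}). By Step 2 and Urysohn's lemma, there is a continuous function $\chi:[0,1]\times E\to[0,1]$ equal to $1$ on $\Sigma$ and to $0$ outside $\mathcal O$. Set
\[
\Phi(t,\psi)=
\begin{cases}
\big(\chi(t,\psi),\,T(\chi(t,\psi),\psi)\big),&(t,\psi)\in\overline{\mathcal O},\\
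(0,1/n),&(t,\psi)\notin\mathcal O .
\end{cases}
\]
The two formulas agree on $\overline{\mathcal O}\setminus\mathcal O$. Thus $\Phi$ is a continuous map of the closed convex set $[0,1]\times E$ into itself, with relatively compact image. By Schauder's theorem \cite[Corollary 11.2]{GT}, any such map has a fixed point $(t,\psi)$.

This point lies in $\mathcal O$, since $\Phi$ sends the complement of $\mathcal O$ to $(0,1/n)\in\mathcal O$. Therefore $t=\chi(t,\psi)$ and $\psi=T(t,\psi)$. The second equation gives $(t,\psi)\in\Sigma$, and then the first gives $t=1$. So $\varphi=1+\psi$ is a smooth even solution of \eqref{MA} with $U[\varphi]=U_1[\psi]>0$. Theorem \ref{Main} is proved. \qed

\begin{thebibliography}{99}

\bibitem{And} B. Andrews, \emph{Pinching estimates and motion of hypersurfaces by curvature functions}, J. Reine Angew. Math. 608 (2007), 17--33.

\bibitem{ACW} B. Andrews, X. Chen and Y. Wei, \emph{Volume preserving flow and Alexandrov-Fenchel type inequalities in hyperbolic space}, J. Eur. Math. Soc. 23 (2021), 2467--2509.

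\bibitem{Besse} A. L. Besse, \emph{Einstein Manifolds}, Springer, 1987.

\bibitem{BIS} P. Bryan, M. N. Ivaki and J. Scheuer, \emph{Constant rank theorems for curvature problems via a viscosity approach}, arXiv:2012.03867.

\bibitem{Chen} L. Chen, \emph{Smooth solutions to the Christoffel problem in $\mathbb H^{n+1}$}, arXiv:2406.09449.

\bibitem{EGM} J. M. Espinar, J. A. G\'alvez and P. Mira, \emph{Hypersurfaces in $\mathbb H^{n+1}$ and conformally invariant equations: the generalized Christoffel and Nirenberg problems}, J. Eur. Math. Soc. 11 (2009), 903--939.

\bibitem{GT} D. Gilbarg and N. S. Trudinger, \emph{Elliptic Partial Differential Equations of Second Order}, 2nd ed., Springer, 1983.

\bibitem{GD} A. Granas and J. Dugundji, \emph{Fixed Point Theory}, Springer, 2003.

\bibitem{GM} P. Guan and X.-N. Ma, \emph{The Christoffel-Minkowski problem I: Convexity of solutions of a Hessian equation}, Invent. Math. 151 (2003), 553--577.

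\bibitem{HLX} Y. Hu, H. Li and B. Xu, \emph{The horospherical $p$-Christoffel-Minkowski and prescribed $p$-shifted Weingarten curvature problems in hyperbolic space}, arXiv:2411.17345.

\bibitem{LX} H. Li and B. Xu, \emph{Hyperbolic $p$-sum and horospherical $p$-Brunn-Minkowski theory in hyperbolic space}, arXiv:2211.06875.

\bibitem{LXZ} T. Liu, L. Xu and Y. Zhou, \emph{A hyperbolic microscopic convexity principle}, arXiv:2611.35751.

\bibitem{LW} T. Luo and Y. Wei, \emph{The horospherical $p$-Christoffel-Minkowski problem in hyperbolic space}, arXiv:2411.17328.

\end{thebibliography}

\end{document}
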